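\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Frieze varieties of wild quivers]{Frieze varieties of wild quivers: dimension, components and equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G60; Secondary 13F60, 16G20, 14T20}

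\begin{abstract}
We determine the frieze variety of every connected wild acyclic quiver. Lee, Li, Mills, Schiffler and Seceleanu proved that its dimension is at least $2$ and asked for the exact value. We show that the dimension is the number of blocks of a partition of the vertices that is defined by counting arrows. The variety is either a linear subspace or a union of two complete intersections, and we give its equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An acyclic quiver $Q$ determines a sequence of integer points in affine space, and its \emph{frieze variety} $X(Q)$ records the polynomial relations that these points satisfy. This variety was introduced by Lee, Li, Mills, Schiffler and Seceleanu \cite{LLMSS}. In this paper we compute it for every wild quiver.

We recall the construction. Let $Q$ be a finite connected acyclic quiver. Number its vertices $Q_0=\{1,\dots,n\}$ so that arrows point from larger to smaller numbers. The conditions $f_i(0)=1$ and
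\begin{equation}\label{eq rec}
f_i(t)\,f_i(t+1)=1+\prod_{j\to i}f_j(t)\prod_{i\to j}f_j(t+1)
\end{equation}
determine positive integers $f_i(t)$. Put $P_t=(f_1(t),\dots,f_n(t))$. Then $X(Q)$ is the Zariski closure of $\{P_t\mid t\ge0\}$ in $\CC^n$.

The main theorem of \cite{LLMSS} states that $\dim X(Q)$ is $0$ if $Q$ is representation finite, $1$ if $Q$ is tame, and at least $2$ if $Q$ is wild. Its authors ask for the exact dimension in the wild case, and note that the number of $\Aut(Q)$-orbits on $Q_0$ is an upper bound \cite[Remark 4.9]{LLMSS}. They also ask what the number of components means and when $X(Q)$ is smooth.

\smallskip

The answers depend on a partition of $Q_0$. For $i\in Q_0$ and $B\subset Q_0$, let $\#(B\to i)$ be the number of arrows from $B$ to $i$, and define $\#(i\to B)$ likewise. Call a block of a partition of $Q_0$ \emph{mixed} if it contains both a sink and a source, and \emph{pure} otherwise. We call the partition \emph{balanced} if the following hold for all blocks $A,B$ and all $i,i'\in A$.
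\begin{itemize}
\item[(B1)] $\#(B\to i)+\#(i\to B)=\#(B\to i')+\#(i'\to B)$.
\item[(B2)] If $A$ and $B$ are pure, then $\#(B\to i)=\#(B\to i')$.
\item[(B3)] If $A$ is pure, then $\#(Q_0\to i)=\#(Q_0\to i')$.
\item[(B4)] If $A$ is mixed, then $i$ is a sink or a source, and no neighbor of $i$ lies in a mixed block.
\end{itemize}
The partitions into singletons and into $\Aut(Q)$-orbits are balanced. When all blocks are pure, a balanced partition is just an equitable partition in the sense of graph theory \cite{GR}, with incoming and outgoing arrows counted separately.

Given a balanced partition $\cP$ and $\omega\in\CC^*$, let $V_\omega(\cP)\subset\CC^n$ be defined by
\begin{align}
x_i&=x_{i'}&&\begin{array}{l}\text{if $i,i'$ lie in the same pure block, or are}\\ \text{two sinks or two sources of the same mixed block,}\end{array}\label{eq lin}\\
\omega\,x_ix_j&=1+\prod_{k\to j}x_k&&\begin{array}{l}\text{if $i$ is a source and $j$ a sink of the same mixed block.}\end{array}\label{eq quad}
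\end{align}

\begin{theorem}\label{thm main}
Let $Q$ be a connected wild acyclic quiver. Then $Q_0$ has a balanced partition $\cP$ that is refined by every balanced partition, and the following hold.
\begin{itemize}
\item[{\rm (a)}] The dimension of $X(Q)$ is the number of blocks of $\cP$.
\item[{\rm (b)}] If $\cP$ has no mixed block, then $X(Q)$ is the linear subspace defined by \eqref{eq lin}.
\item[{\rm (c)}] If $\cP$ has a mixed block, then $X(Q)$ has exactly two irreducible components. They are $V_2(\cP)$ and $V_{1/2}(\cP)$, and they are the closures of the points $P_t$ with $t$ even and with $t$ odd, respectively.
\end{itemize}
\end{theorem}

In particular, the sequences $f_1,\dots,f_n$ are algebraically independent over $\CC$ if and only if the only balanced partition is the one into singletons. The orbit bound is not sharp, since a quiver with six vertices and no nontrivial automorphism can have a plane as its frieze variety. Corollary \ref{cor smooth} decides when $X(Q)$ is smooth.

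The upper bound on the dimension is an induction on $t$. We show that the points $P_t$ satisfy the equations of every balanced partition.

For the lower bound we must show that there are no other relations. The Coxeter transformation has two positive eigenvectors $u$ and $v$, which govern the recursion as $t\to\infty$ and as $t\to-\infty$. We sort the mutations that make up the recursion by the slope $u/v$. The key step, Proposition \ref{prop key}, is that in each of the resulting clusters the frieze variety is invariant under rescaling the coordinates in the directions $u$ and $v$. Indeed, a failure of invariance would have to be created by mutations of one slope and cancelled by mutations of a larger slope, and a nonarchimedean absolute value shows that this cannot happen. The two scaling directions then generate enough further symmetries to produce a balanced partition with at most $\dim X(Q)$ blocks.

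Frieze varieties have been studied further in two papers. Igusa and Schiffler \cite{IS} proved that the Coxeter mutation permutes the components of $X(Q)$ cyclically. They also observed that a symmetry of a mutation of $Q$ lowers the dimension, and our equations \eqref{eq quad} extend that observation. Liu \cite{Liu} proved that the components are rational curves in the tame case, and that they are smooth for certain orientations. To our knowledge, $2$ has remained the best general lower bound in the wild case.

Several of our tools have precedents. The logarithmic linearization of \eqref{eq rec} comes from \cite{LLMSS}. The limits that we form from it are analogues of B\"ottcher coordinates, whose use in the study of invariant subvarieties is illustrated in \cite{Xie}. Slopes built from the Coxeter eigenvectors appear in work of Hille and de la Pe\~na \cite{HP}. The idea that transformations of different slopes cannot cancel is modelled on the unique factorization used by Kontsevich and Soibelman \cite{KS}.

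Section \ref{sect prelim} fixes notation and states the results that we quote. The upper bound is proved in Section \ref{sect upper}. Section \ref{sect lower} proves the lower bound and completes the proof of Theorem \ref{thm main}. Section \ref{sect ex} contains examples.

\section{Preliminaries}\label{sect prelim}

From now on $Q$ is connected, acyclic and wild. Sums and products over arrows are taken with multiplicity. The letters $c$ and $L$ denote positive constants that may change from line to line.

\subsection{Friezes and additive functions}
The \emph{repetition quiver} $\Gamma$ has vertex set $\Gamma_0=Q_0\times\ZZ$, and arrows $(i,t)\to(j,t)\to(i,t+1)$ for every arrow $j\to i$ of $Q$. It is connected. A vertex $p=(i,t)$ has \emph{time} $t(p)=t$ and \emph{shift} $p^+=(i,t+1)$. The arrows $p\to q$ are in bijection with the arrows $q\to p^+$. A \emph{frieze} over a field $K$ is a function $x\colon\Gamma_0\to K^*$ such that
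\[x_p\,x_{p^+}=1+M_p(x),\qquad\text{where } M_p(x)=\prod_{p\to q}x_q.\]
We extend \eqref{eq rec} to all $t\in\ZZ$ and obtain the frieze $f$ with $f_{(i,t)}=f_i(t)$.

A \emph{cut} is a set $U\subset\Gamma_0$ that is closed under successors, contains all vertices of sufficiently large time, and contains no vertex of sufficiently small time. Its \emph{slice} $\Sigma=U\setminus U^+$ meets each row $\{i\}\times\ZZ$ once. For example, $\Theta_t=Q_0\times\{t\}$ is a slice. A vertex $p\in U$ without predecessors in $U$ is a \emph{source of $\Sigma$}. All its successors lie in $\Sigma$, and $U\setminus\{p\}$ is a cut with slice $\mu_p\Sigma=(\Sigma\setminus\{p\})\cup\{p^+\}$. Every vertex is a source of some slice, and any two slices are linked by finitely many moves $\mu_p$ and their inverses.

Let $H$ be the space of \emph{additive functions}, that is, of $h\colon\Gamma_0\to\RR$ such that
\[y_p(h):=h(p)+h(p^+)=\sum_{p\to q}h(q)\qquad\text{for all }p.\]
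Restriction to any slice identifies $H$ with $\RR^n$. We fix a norm on $H$. The operator $(\Phi h)(p)=h(p^+)$, written in the coordinates of $\Theta_0$, is the Coxeter matrix of \cite{LLMSS}. We use the following known facts.

\begin{theorem}\label{thm known}
\begin{itemize}
\item[{\rm (1)}] Each $f_p$ is an integer, and $f_p\ge2$ unless $t(p)=0$.
\item[{\rm (2)}] The operator $\Phi$ has simple eigenvalues $\rho>1$ and $\rho^{-1}$, and all other eigenvalues have absolute value strictly between these two. There are $u,v\in H$ with positive values such that $\Phi u=\rho u$ and $\Phi v=\rho^{-1}v$.
\item[{\rm (3)}] There is $\eta>0$ such that $\lim_{t\to\infty}\rho^{-t}\log f_i(t)=\eta\,u(i,0)$ for all $i$.
\end{itemize}
\end{theorem}

Part (1) is \cite[Lemmas 2.1 and 4.6]{LLMSS}, applied for negative times to the opposite quiver. Part (2) is due to Ringel \cite{R} and to de la Pe\~na and Takane \cite{PT}; see \cite[Lemma 4.1]{LLMSS}. Part (3) is \cite[Proposition 4.7]{LLMSS}.

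Write $H=\RR u\oplus\RR v\oplus H'$ with $H'$ invariant under $\Phi$. The \emph{$u$-component} and the \emph{$v$-component} of a vector refer to this decomposition.

For a slice $\Sigma$ and $g,h\in H$, put
\[\langle g,h\rangle=\sum_{p\in\Sigma}g(p)h(p)-\sum_{p\to q\text{ in }\Sigma}g(p)h(q).\]
If $p$ is a source of $\Sigma$, the terms involving $p$ add up to $-g(p)h(p^+)$. So do the terms involving $p^+$ in the formula for $\mu_p\Sigma$. Hence the form is independent of $\Sigma$, and therefore $\Phi$-invariant. It is nondegenerate, because its matrix is unitriangular. Define $e_p\in H$ by
\begin{equation}\label{eq ep}
\langle g,e_p\rangle=-g(p)\qquad\text{for all }g\in H.
\end{equation}
Then $\Phi e_{p^+}=e_p$. The same computation shows that, whenever $p$ is a source of $\Sigma$,
\begin{equation}\label{eq ep2}
e_p(p)=-1,\qquad e_p(p^+)=1,\qquad e_p=0\text{ on }\Sigma\setminus\{p\}.
\end{equation}

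\subsection{Mutations as birational maps}
Let $T$ be the torus of functions $z\colon\Gamma_0\to\CC^*$ with $z_pz_{p^+}=\prod_{p\to q}z_q$ for all $p$. The shift $\Phi$ acts on $T$. The characters $z^a$ of $T$ are indexed by the lattice $\Lambda$ of linear forms $a$ on $H$ that take integer values on integer valued functions. For example, $y_p\in\Lambda$. The \emph{positive points} of $T$ are those in $\exp(H)$.

For a frieze $x$ over $K\supset\CC$ and a slice $\Sigma$, let $x^\Sigma\in T(K)$ be the point that agrees with $x$ on $\Sigma$. If $p$ is a source of $\Sigma$, then $M_p(x)=(x^\Sigma)^{y_p}$, and \eqref{eq ep2} gives
\begin{equation}\label{eq G}
x^{\mu_p\Sigma}=G_p(x^\Sigma),\qquad\text{where } G_p(z)=z\cdot(1+z^{-y_p})^{e_p}.
\end{equation}
Since $y_p(e_p)=0$, the map $G_p$ is an automorphism of the open set $z^{y_p}\neq-1$, with inverse $z\mapsto z\cdot(1+z^{-y_p})^{-e_p}$. Both maps preserve the positive points.

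We identify $T$ with $(\CC^*)^n$ by restriction to $\Theta_0$. Then $P_t=\Phi^tf^{\Theta_t}$, and the map $F=\Phi\circ G_{(n,0)}\circ\dots\circ G_{(1,0)}$ sends $P_t$ to $P_{t+1}$. Put $X=X(Q)\cap T$, and let $I\subset\CC[T]$ be the ideal of $X$.

The variety $X$ contains $P_t$ for all $t\in\ZZ$; compare \cite{IS}. Indeed, by noetherianity, $P_N$ lies in the closure of $\{P_t\mid t>N\}$ for large $N$. This property passes from $N$ to $N-1$, because $F^{-1}$ is regular at positive points. It follows that $F^{\pm1}$ map $X$ into itself where they are defined.

For a slice $\Sigma$, let $X^\Sigma\subset T$ be the closure of the image of $\{P_t\mid t\in\ZZ\}$ under the composite of maps $G_p^{\pm1}$ that leads from $\Theta_0$ to $\Sigma$. Thus $X^\Sigma$ is the frieze variety written in the cluster $\Sigma$. Positive points are dense in each of its components, and $\dim X^\Sigma=\dim X(Q)$.

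\subsection{Initial ideals}\label{sect ini}
For $w\in H$, the \emph{$w$-degree} of $z^a$ is $a(w)$. For $g\in\CC[T]$, let $\ini_wg$ be the sum of the terms of largest $w$-degree. For an ideal $J$, let $\ini_wJ$ be the ideal generated by all $\ini_wg$ with $g\in J$.

Let $\kappa\supset\CC$ be an algebraically closed field. Let $\KK=\kappa((\varpi^\RR))$ be the field of Hahn series, with the absolute value that is trivial on $\kappa$ and satisfies $|\varpi^s|=e^{-s}$. It is complete and algebraically closed. We need two standard results.

\begin{lemma}\label{lem trop}
Let $J\subset\CC[T]$ be an ideal.
\begin{itemize}
\item[{\rm (1)}] There is a finite subset of $J$ whose $w$-initial forms generate $\ini_wJ$ for every $w\in H$.
\item[{\rm (2)}] If $\xi\in T(\kappa)$ is a zero of $\ini_wJ$, then $J$ has a zero $x\in T(\KK)$ such that $|x^a\xi^{-a}\varpi^{a(w)}-1|<1$ for all $a\in\Lambda$.
\end{itemize}
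\end{lemma}

For (1), dehomogenize a universal Gr\"obner basis; see \cite[Sections 2.5 and 2.6]{MS}. Part (2) is \cite[Proposition 3.2.11]{MS}, applied to a minimal prime of $J$ whose initial ideal vanishes at $\xi$.

\section{Proof of the main theorem, the upper bound}\label{sect upper}

Let $\cP$ be a balanced partition. Suppose that there is an arrow from a pure block $A$ to a pure block $B$. By (B1) and (B2), every vertex of $A$ then has an arrow to $B$. Since $Q$ is acyclic, the arrows between pure blocks define a relation without loops or cycles. In particular, by (B4), no arrow of $Q$ has both ends in one block.

For a mixed block $B$, let $m_B$ be the product of the $x_k$ over the neighbors $k$ of a vertex of $B$, taken with multiplicity. By (B1) and (B4), this is a monomial in the variables of the pure blocks, and modulo \eqref{eq lin} it does not depend on the chosen vertex.

\begin{proposition}\label{prop upper}
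Let $\cP$ be a balanced partition.
\begin{itemize}
\item[{\rm (1)}] The variety $V_\omega(\cP)$ is irreducible. Any choice of one coordinate from each block is a transcendence basis of its function field. In particular, its dimension is $|\cP|$.
\item[{\rm (2)}] For $t\ge0$, the point $P_t$ lies in $V_2(\cP)$ if $t$ is even, and in $V_{1/2}(\cP)$ if $t$ is odd.
\end{itemize}
\end{proposition}

\begin{proof}
(1) After using \eqref{eq lin}, we have one variable for each pure block, and two variables $a_B,b_B$ with one equation $\omega a_Bb_B=1+m_B$ for each mixed block $B$. If $R$ is a domain and $0\neq g\in R$, then $R[a,b]/(ab-g)$ embeds in $R[a,a^{-1}]$. The claim follows by adjoining the mixed blocks one at a time.

(2) Put $\omega_t=2^{(-1)^t}$. We prove two statements by induction on $t$.
\begin{itemize}
\item[(i)] The function $i\mapsto f_i(t)$ is constant on each pure block.
\item[(ii)] For each mixed block $B$ there is a number $g_B(t)$ such that $f_i(t)=g_B(t)$ for all sources $i\in B$, and $f_j(t+1)=\omega_t\,g_B(t)$ for all sinks $j\in B$.
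\end{itemize}
They hold for $t=0$, because $f_j(1)=2$ for every sink $j$. Assume that they hold for $t$.

Let $i$ lie in a pure block $A$, and let $N(i)$ be the number of arrows from $i$ to mixed blocks. By (B1), (B2) and (B3), the number $N(i)$ depends only on $A$. The mixed blocks contribute the factor
\[\omega_t^{N(i)}\prod_{B\text{ mixed}}g_B(t)^{\#(B\to i)+\#(i\to B)}\]
to the product in \eqref{eq rec}, and this factor depends only on $A$. The same is true of the contribution of the pure blocks, provided that (i) holds at time $t+1$ for the pure blocks that receive arrows from $A$. Induction along the acyclic relation on pure blocks now gives (i) for $t+1$.

For a source $i$ and a sink $j$ of a mixed block $B$, we then have
\[f_i(t)f_i(t+1)=1+m_B(P_{t+1})=f_j(t+1)f_j(t+2).\]
This gives (ii) for $t+1$, since $\omega_{t+1}=\omega_t^{-1}$.

Finally, (ii) turns the relation $f_j(t)f_j(t+1)=1+m_B(P_t)$ for a sink $j\in B$ into $\omega_t\,g_B(t)f_j(t)=1+m_B(P_t)$. Hence $P_t\in V_{\omega_t}(\cP)$.
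\end{proof}

\section{Proof of the main theorem, the lower bound}\label{sect lower}

We first construct a sequence of slices $\Sigma_k$ and a variety $Y\subset T$ that is invariant under two scalings, and we prove that $X^{\Sigma_k}=Y$. From this we obtain an equivalence relation on $\Gamma_0$, and finally a balanced partition of $Q_0$.

\subsection{Slopes}
The \emph{slope} of a vertex $p\in\Gamma_0$ is $r(p)=u(p)/v(p)$. Note that $r(p^+)=\rho^2r(p)$.

\begin{lemma}\label{lem slope}
If there is an arrow $p\to q$, then $r(p)<r(q)$.
\end{lemma}

\begin{proof}
Each edge of the underlying graph of $Q$ gives two shift orbits of arrows of $\Gamma$, represented by $p\to q$ and $q\to p^+$. We regard them as the two orientations $\gamma$ and $\bar\gamma$ of the edge. Put $u_\gamma=u(q)/u(p)$ and $v_\gamma=v(q)/v(p)$. Then
\begin{equation}\label{eq ratios}
u_\gamma u_{\bar\gamma}=\rho,\qquad\sum_{\gamma\text{ starts at }i}u_\gamma=1+\rho\quad\text{for all }i\in Q_0.
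\end{equation}
The numbers $\rho v_\gamma$ satisfy the same equations. We must show that $u_\gamma>v_\gamma$.

Suppose first that $\gamma=\gamma_1$ lies on a cycle $\gamma_1,\dots,\gamma_l$ of the graph, where we allow $l=2$ for parallel edges. By \eqref{eq ratios},
\[u_{\gamma_{s+1}}\le1+\rho-\frac{\rho}{u_{\gamma_s}}=u_{\gamma_s}-\frac{(u_{\gamma_s}-1)(u_{\gamma_s}-\rho)}{u_{\gamma_s}}.\]
If $u_{\gamma_1}\le1$, the periodic sequence $u_{\gamma_s}$ is nonincreasing, so equality holds throughout. Then every vertex of the cycle has degree two, so the graph is a cycle and $Q$ is tame. Hence $u_\gamma>1$. The same argument gives $\rho v_{\bar\gamma}>1$, which means that $v_\gamma<1$.

Now suppose that the edge is a bridge. Put $\phi(\gamma)=v(p)u(q)$, which is invariant under the shift. Then $\phi(\bar\gamma)=\rho\,u(p)v(q)$. Summed over all $\gamma$ starting at the vertex underlying $p$, both $\phi(\gamma)$ and $\phi(\bar\gamma)$ give $(1+\rho)u(p)v(p)$. Adding these identities over all vertices on one side of the bridge, we find $\phi(\gamma)=\phi(\bar\gamma)$ for the bridge. Thus $r(q)=\rho\,r(p)$.
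\end{proof}

List the slopes that occur as $\dots<\lambda_{-1}<\lambda_0<\lambda_1<\cdots$, and put
\[S_k=\{p\mid r(p)=\lambda_k\},\qquad\Sigma_k=\{p\mid\lambda_k\le r(p)<\rho^2\lambda_k\}.\]
By Lemma \ref{lem slope}, the set $\{p\mid r(p)\ge\lambda_k\}$ is a cut with slice $\Sigma_k$, and the elements of $S_k$ are sources of $\Sigma_k$. In particular, $y_p(e_q)=0$ for $p,q\in S_k$. Therefore every frieze satisfies $x^{\Sigma_{k+1}}=R_k(x^{\Sigma_k})$, where
\begin{equation}\label{eq R}
R_k^{\pm1}(z)=z\cdot\prod_{p\in S_k}(1+z^{-y_p})^{\pm e_p}.
\end{equation}
There is an $N\ge1$ such that the shift of $\Sigma_k$ is $\Sigma_{k+N}$ for all $k$.

\subsection{The limit variety}
We begin with a sharper form of Theorem \ref{thm known}(3).

\begin{lemma}\label{lem h}
There is $h\in H$, with positive $u$-component and nonzero $v$-component, such that
\[\|\log f^\Sigma-h\|=O(e^{-c\rho^t})\]
for all slices $\Sigma$ whose vertices have time at least $t\ge0$.
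\end{lemma}

\begin{proof}
Put $\delta_p=\log(1+1/M_p(f))>0$. By Theorem \ref{thm known}(3), we have $\delta_p\le\exp(-c\rho^{t(p)})$ for large $t(p)$, whereas $\|e_p\|$ grows at most exponentially with $t(p)$. So the series
\[h=\sum_{t(p)\ge0}\delta_pe_p\]
converges. Since $\log f^{\Theta_0}=0$, formula \eqref{eq G} shows that $h-\log f^\Sigma$ is the sum of the terms $\delta_pe_p$ with $p$ in the cut of $\Sigma$. This proves the estimate. In particular,
\begin{equation}\label{eq shadow}
\log P_t=\Phi^th+O(e^{-c\rho^t}),
\end{equation}
and the $u$-component of $h$ is positive by Theorem \ref{thm known}(3).

We have $\langle u,\Phi g\rangle=\rho^{-1}\langle u,g\rangle$, so the linear form $\langle u,\cdot\rangle$ vanishes on $\RR u\oplus H'$. By \eqref{eq ep}, $\langle u,h\rangle=-\sum\delta_pu(p)<0$. Hence the $v$-component of $h$ is nonzero.
\end{proof}

\begin{lemma}\label{lem inv}
For $w=u$ and $w=v$, we have $\Phi^*(\ini_wI)=\ini_wI$.
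\end{lemma}

\begin{proof}
Since $y_p(w)>0$, we have $\ini_w(1+z^{-y_p})=1$ for all $p$. Also $\Phi^*$ commutes with $\ini_w$. Hence, for $g\in I$, we can write $F^*g=g'/s$ with $g',s\in\CC[T]$, $\ini_ws=1$ and $\ini_wg'=\Phi^*\ini_wg$. The Laurent polynomial $g'$ vanishes at every $P_t$, so $g'\in I$. This proves one inclusion. An automorphism of a noetherian ring that maps an ideal into itself maps it onto itself.
\end{proof}

In the next two statements, $K$ is either $\CC$ with its usual absolute value or the field $\KK$ of Section \ref{sect ini}. For $z\in T(K)$, we have $\log|z|\in H$.

\begin{lemma}\label{lem shadow}
Let $(w,\Psi)$ be one of the pairs $(\pm u,\Phi)$ and $(\pm v,\Phi^{-1})$. Let $J\subset\CC[T]$ be an ideal with $\Psi^*(\ini_wJ)=\ini_wJ$, and let $z\in T(K)$ be such that $\log|z|$ has positive $w$-component. Suppose that $J$ has zeros $x_t\in T(K)$, for $t\ge0$, with
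\[|x_t^a/(\Psi^tz)^a-1|=O(e^{-c\rho^t})\qquad\text{for each }a\in\Lambda.\]
Then $z$ is a zero of $\ini_wJ$.
\end{lemma}

\begin{proof}
Put $z_t=\Psi^tz$. By Theorem \ref{thm known}(2), we have $\log|z_t|=\theta\rho^tw+O(\sigma^t)$ for some $\theta>0$ and $1<\sigma<\rho$. For a $w$-homogeneous $\varphi\in\CC[T]$ of degree $d$, put
\[N_t(\varphi)=|\varphi(z_t)|\exp(-\theta\rho^td).\]
Then $N_t$ is multiplicative, $N_t(\varphi)\le\exp(O(\sigma^t))$, and $N_t(\Psi^*\varphi)=N_{t+1}(\varphi)$.

Choose generators $\varphi_i=\ini_wg_i$ of $\ini_wJ$ with $g_i\in J$, and put $\nu_t=\max_iN_t(\varphi_i)$. Compare $\varphi_i(z_t)$ with $g_i(x_t)=0$. The terms of $g_i$ of lower degree, and the replacement of $x_t$ by $z_t$, each contribute a relative error of at most $\exp(-c\rho^t+O(\sigma^t))$. Hence $\nu_t\le e^{-c\rho^t}$ for large $t$.

The $\Psi^*\varphi_j$ also generate $\ini_wJ$, so $\varphi_i=\sum_jb_{ij}\Psi^*\varphi_j$ with $w$-homogeneous $b_{ij}$ of the appropriate degrees. This gives $\nu_t\le\exp(L\sigma^t)\,\nu_{t+1}$ for all $t\ge0$. By iteration, $\nu_0\le\exp(L\sigma^t)\,\nu_t$ with a larger $L$. The right side tends to $0$, so $\nu_0=0$.
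\end{proof}

The \emph{bidegree} of $z^a$ is $(a(u),a(v))$. A Laurent polynomial is \emph{bihomogeneous} if all its terms have the same bidegree.

\begin{corollary}\label{cor graded}
Let $J\subset\CC[T]$ be an ideal with $\Phi^*J=J$, and let $z\in T(K)$ be a zero of $J$. If the $u$-component and the $v$-component of $\log|z|$ are nonzero, then all bihomogeneous parts of elements of $J$ vanish at $z$.
\end{corollary}

\begin{proof}
Let $J'\supset J$ be the ideal of all $g\in\CC[T]$ that vanish on the orbit $\{\Phi^tz\mid t\in\ZZ\}$. Choose $w=\pm u$ or $w=\pm v$, with the sign that makes the $w$-component of $\log|z|$ positive. Apply Lemma \ref{lem shadow} to $J'$ and to each point $z'$ of the orbit, with $x_t=\Psi^tz'$. We obtain $\ini_wJ'\subset J'$. By removing initial forms one at a time, we see that $J'$ is homogeneous for the $u$-degree and for the $v$-degree.
\end{proof}

Let $Y^+\subset T$ be the common zero set of all bihomogeneous parts of elements of $\ini_uI$. Define $Y^-$ in the same way from $\ini_vI$, and put
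\[Y=Y^+\cup Y^-.\]
By Lemma \ref{lem inv}, $\Phi Y=Y$. The variety $Y$ is invariant under translation by the connected group $\exp(\CC u+\CC v)$. So is each of its irreducible components, and hence their ideals are generated by bihomogeneous elements. By \eqref{eq shadow} and Lemma \ref{lem shadow}, the point $\exp(h)$ is a zero of $\ini_uI$. Corollary \ref{cor graded} then gives
\begin{equation}\label{eq hY}
\exp(h)\in Y.
\end{equation}

\subsection{The frieze variety in the clusters $\Sigma_k$}

\begin{proposition}\label{prop key}
For every $k\in\ZZ$ we have $X^{\Sigma_k}=Y$. Moreover, $R_k$ and $R_k^{-1}$ map each irreducible component of $Y$ into itself where they are defined.
\end{proposition}

\begin{proof}
Let $Z$ be a component of $Y$, with ideal $I(Z)$.

\smallskip
\emph{Step 1. A frieze over $\KK$.} Put $w=u+\varepsilon v$ if $Z\subset Y^+$, and $w=\varepsilon u+v$ otherwise. By Lemma \ref{lem trop}(1), for small $\varepsilon>0$ the ideal $\ini_wI$ is generated by bihomogeneous parts of elements of $\ini_uI$ in the first case, and of $\ini_vI$ in the second. So it vanishes on $Z$. By avoiding countably many values of $\varepsilon$, we can also arrange that
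\begin{equation}\label{eq generic}
a(w)=0\ \Longrightarrow\ a(u)=a(v)=0\qquad\text{for all }a\in\Lambda.
\end{equation}
Let $\kappa$ be an algebraic closure of $\CC(Z)$, and let $\xi\in Z(\kappa)$ be the generic point. Put
\[\cU=\{z\in T(\KK)\mid |z^a\xi^{-a}\varpi^{a(w)}-1|<1\text{ for all }a\in\Lambda\}.\]
By Lemma \ref{lem trop}(2), the set $\cU$ contains a zero of $I$. Every $z\in\cU$ has $\log|z|=w$. For a bihomogeneous $g$ of $w$-degree $d$ and $z\in\cU$, put $\|g\|_z=e^{-d}|g(z)|$. Since $\xi$ is generic,
\begin{equation}\label{eq norm}
\|g\|_z\le1,\quad\text{with equality if and only if }g\notin I(Z).
\end{equation}

We have $y_p(w)\ge c\rho^{|t(p)|}$ for all $p$. So the maps $G_p^{\pm1}$ are defined on $\cU$ and preserve it, and they change the value of every character by a factor that is within $e^{-y_p(w)}$ of $1$. Therefore our zero of $I$ is $x^{\Theta_0}$ for a frieze $x$ over $\KK$, and $x^\Sigma\in\cU\cap X^\Sigma(\KK)$ for all $\Sigma$. Moreover, $x^\Sigma$ converges to points $z_+$ and $z_-$ of $\cU$ as the times of the vertices of $\Sigma$ tend to $\infty$ and to $-\infty$. For $t\ge0$, we have
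\[|(x^{\Theta_{\pm t}})^a/z_\pm^a-1|\le e^{-c\rho^t}\qquad\text{for all }a\in\Lambda.\]

The points $F^{\pm t}(x^{\Theta_0})=\Phi^{\pm t}x^{\Theta_{\pm t}}$ are zeros of $I$. Lemmas \ref{lem inv} and \ref{lem shadow} show that $z_+$ is a zero of $\ini_uI$ and that $z_-$ is a zero of $\ini_vI$. By Corollary \ref{cor graded}, both points lie in $Y(\KK)$. Choose a bihomogeneous element that vanishes on the other components of $Y$ but not on $Z$. By \eqref{eq norm} it does not vanish at $z_\pm$. Hence $z_+,z_-\in Z(\KK)$.

\smallskip
\emph{Step 2. The point $x^{\Sigma_k}$ lies in $Z(\KK)$ for every $k$.} Fix finitely many bihomogeneous generators $g_i$ of $I(Z)$, and put $\Delta(z)=\max_i\|g_i\|_z$ for $z\in\cU$. Then $\|g\|_z\le\Delta(z)$ for every bihomogeneous $g\in I(Z)$. Let $E_k\subset\RR^2$ be the set of nonempty sums of bidegrees of the monomials $z^{y_p}$, $p\in S_k$, with repetitions allowed. It lies on the ray of pairs whose ratio is $\rho\lambda_k$, so the sets $E_k$ are pairwise disjoint. For a bidegree $\beta$, write $\beta(w)$ for the corresponding $w$-degree. By \eqref{eq generic}, $\beta(w)$ determines $\beta$. We claim that
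\begin{equation}\label{eq jump}
z\in\cU,\ \ z'=R_k^{\pm1}(z),\ \ \Delta(z')>\Delta(z)\quad\Longrightarrow\quad\Delta(z')=e^{-\beta(w)}\text{ for some }\beta\in E_k.
\end{equation}

Choose a generator $g$ with $\|g\|_{z'}=\Delta(z')$, and let $d$ be its $w$-degree. Expanding \eqref{eq R} by the binomial series gives a convergent sum
\[g(z')=g(z)+\sum_{\beta\in E_k}g_\beta(z),\]
where $g_\beta\in\CC[T]$ is bihomogeneous of $w$-degree $d-\beta(w)$. The term $g(z)$ and the terms with $g_\beta\in I(Z)$ have absolute value at most $e^d\Delta(z)$. By \eqref{eq norm}, each of the other terms has absolute value exactly $e^{d-\beta(w)}$, and these numbers are distinct. Since $|g(z')|>e^d\Delta(z)$, the ultrametric inequality shows that $|g(z')|$ is the largest of them. This proves \eqref{eq jump}.

Now put $\Delta_k=\Delta(x^{\Sigma_k})$. By Step 1, $\Delta_k\to0$ as $k\to\pm\infty$. Suppose that some $\Delta_k$ is positive. Let $k_1\le k_2$ be the first and the last index at which $\Delta_k$ attains its maximum. Apply \eqref{eq jump} to $R_{k_1-1}$ and to $R_{k_2}^{-1}$. We obtain $\beta_1\in E_{k_1-1}$ and $\beta_2\in E_{k_2}$ with $\beta_1(w)=\beta_2(w)$. So $\beta_1=\beta_2$, although $E_{k_1-1}$ and $E_{k_2}$ are disjoint. Hence all $\Delta_k$ are zero.

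\smallskip
\emph{Step 3. The inclusion $Y\subset X^{\Sigma_k}$.} Let $g\in\CC[T]\setminus I(Z)$. The bihomogeneous parts of $g$ that lie in $I(Z)$ vanish at $x^{\Sigma_k}$. The others have distinct nonzero absolute values there, by \eqref{eq generic} and \eqref{eq norm}. So $g(x^{\Sigma_k})\neq0$, and $x^{\Sigma_k}$ is a generic point of $Z$ over $\CC$. This point lies in $X^{\Sigma_k}(\KK)$, so $Z\subset X^{\Sigma_k}$. Since $R_k$ sends the generic point $x^{\Sigma_k}$ to the generic point $x^{\Sigma_{k+1}}$, the maps $R_k^{\pm1}$ preserve $Z$. This holds for every component $Z$.

\smallskip
\emph{Step 4. The inclusion $X^{\Sigma_k}\subset Y$.} Fix $k$. For $j>k$, the map $R_k^{-1}\circ\dots\circ R_{j-1}^{-1}$ sends $f^{\Sigma_j}$ to $f^{\Sigma_k}$. By \eqref{eq hY} and Step 3, it sends $\exp(h)$ to a positive point $z_j\in Y$. In logarithmic coordinates, $G_p^{-1}$ is the map
\[g\longmapsto g-\log(1+e^{-y_p(g)})\,e_p\]
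of $H$, whose Lipschitz constant is at most $1+\|y_p\|\,\|e_p\|\le L^{1+|t(p)|}$. The vertices of $\Sigma_j$ have time $j/N+O(1)$. So Lemma \ref{lem h} gives
\[\|\log z_j-\log f^{\Sigma_k}\|\le\exp\big(O(j^2)-c\rho^{j/N}\big),\]
which tends to $0$ as $j\to\infty$. Hence $f^{\Sigma_k}\in Y$ for all $k$. The image of $P_t$ in $X^{\Sigma_k}$ is $\Phi^tf^{\Sigma_{k+tN}}$, which lies in $Y$ because $\Phi Y=Y$.
\end{proof}

\subsection{An equivalence relation on the repetition quiver}
Fix a component $Z$ of $Y$ that contains $f^{\Sigma_0}$. By Proposition \ref{prop key}, it contains every $f^{\Sigma_k}$, and its positive points are Zariski dense in it. For $p,q\in\Gamma_0$, write
\[p\sim q\quad\text{if}\quad z^{y_p}=z^{y_q}\text{ for all }z\in Z.\]
Suppose that $p\sim q$. Since $Z$ is invariant under $\exp(\RR u+\RR v)$, the forms $y_p$ and $y_q$ agree on $u$ and on $v$. So $p$ and $q$ lie in the same set $S_k$. Evaluating at $f^{\Sigma_k}$, we conclude that
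\begin{equation}\label{eq sim}
p\sim q\quad\Longrightarrow\quad r(p)=r(q)\ \text{ and }\ M_p(f)=M_q(f).
\end{equation}
For a class $C$, let $r(C)$ be its slope and put $e_C=\sum_{p\in C}e_p$. Let $W\subset H$ be the span of all $e_C$.

\begin{lemma}\label{lem W}
The variety $Z$ is invariant under translation by $\exp(W)$.
\end{lemma}

\begin{proof}
Fix $k$. Let $z\in Z$ be a positive point at which the values $z^{y_p}$ are different for different classes in $S_k$. Such points are dense in $Z$. Translate $z$ by $\exp(-su)$ with $s\in\RR$, apply $R_k^{\pm1}$, and translate back. The result is the point $z\cdot\exp(\pm\zeta(s))$ of $Z$, where
\[\zeta(s)=\sum_{C\subset S_k}\log(1+b_Ce^{a_Cs})\,e_C,\qquad a_C=y_p(u),\quad b_C=z^{-y_p}\quad(p\in C).\]
The new point is positive, and the characters $y_p$ with $p\in S_k$ take the same values there as at $z$. So we can repeat the operation. Thus $z\cdot\exp(g)\in Z$ for all $g$ in the closed subgroup of $H$ generated by $\zeta(\RR)$. This subgroup is connected, because $\zeta(s)\to0$ as $s\to-\infty$. Hence it is the linear span of $\zeta(\RR)$.

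The functions $\log(1+be^{as})$, for distinct pairs $(a,b)$ of positive numbers, are linearly independent. Indeed, their derivatives are meromorphic in $s$, with poles at the points $(-\log b+l\pi\sqrt{-1})/a$ for odd $l$. In a finite family, take a member with the largest $a$. Its pole with $l=1$ is not a pole of any other member.

Therefore the span of $\zeta(\RR)$ contains $e_C$ for each class $C\subset S_k$. By density, $Z$ is invariant under $\exp(\RR e_C)$.
\end{proof}

\begin{proposition}\label{prop sim}
\begin{itemize}
\item[{\rm (1)}] We have $p\sim q$ if and only if $p^+\sim q^+$.
\item[{\rm (2)}] Equivalent vertices have the same number of arrows to any given class, and the same number of arrows from any given class.
\item[{\rm (3)}] The number of shift orbits of classes is at most $\dim X(Q)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem W}, if $p\sim q$ then $y_p=y_q$ on $W$.

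Fix $k$, and let $C\subset\Sigma_k$ be a class, say $C\subset S_l$. By \eqref{eq ep2}, the function $e_C$ is $-1$ on $C$ and $0$ on the rest of $\Sigma_l$. We claim that $e_C(p)=e_C(q)$ whenever $p\sim q$ lie in $\Sigma_k$. If $r(p)\ge r(C)$, then $p,q\in\Sigma_l$ and the claim is clear. If $r(p)<r(C)$, then $p^+,q^+\in\Sigma_l\setminus C$, and so
\[e_C(p)=y_p(e_C)=y_q(e_C)=e_C(q).\]
Thus the functions $e_C$ with $C\subset\Sigma_k$ are constant on the classes in $\Sigma_k$. When the classes are ordered by slope, the matrix of their values is triangular with diagonal entries $-1$. Hence $W$ contains, for every class $C\subset\Sigma_k$, the additive function $1_C$ that is $1$ on $C$ and $0$ on the rest of $\Sigma_k$.

Let $p\sim q$ lie in $S_k$. All their successors lie in $\Sigma_k$, and $y_p(1_C)$ is the number of arrows from $p$ to $C$. This proves the first half of (2). The identity
\[y_{p^+}=-y_p+\sum_{p\to p'}y_{p'}\]
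now shows that $p^+\sim q^+$. The map $\Phi$ permutes the components of $Y$, so $\Phi^mZ=Z$ for some $m\ge1$. Therefore $\sim$ is also invariant under the shift by $-m$, and (1) follows. The second half of (2) holds because the arrows from $C$ to $p$ correspond to the arrows from $p$ to the class $C^+$.

Finally, $\Sigma_k$ contains exactly one class from each shift orbit. So the number of orbits is at most $\dim W\le\dim Z\le\dim X(Q)$.
\end{proof}

\subsection{The balanced partition}
Let $\cP$ be the partition of $Q_0$ in which $i$ and $j$ share a block if $(i,t)\sim(j,t')$ for some $t,t'$. Its blocks correspond to the shift orbits of classes. By Proposition \ref{prop sim}(3),
\begin{equation}\label{eq lower}
|\cP|\le\dim X(Q).
\end{equation}

\begin{proposition}\label{prop balanced}
The partition $\cP$ is balanced.
\end{proposition}

\begin{proof}
Suppose that $(i,0)\sim(j,s)$ with $s\ge0$. By Proposition \ref{prop sim}(1) and \eqref{eq sim}, we have $f_i(t)f_i(t+1)=f_j(t+s)f_j(t+s+1)$ for all $t\in\ZZ$. Therefore
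\[f_j(t+s)=f_j(s)^{(-1)^t}f_i(t).\]
If $s=0$, then $f_i=f_j$. If $s>0$, then $f_j(s)\ge2$ by Theorem \ref{thm known}(1), and the case $t=-s$ shows that $s$ is odd. Consequently, at most two times occur in a class $C$. Call the smallest and the largest $t_-(C)$ and $t_+(C)$. The \emph{width} $t_+(C)-t_-(C)$ is zero or odd.

Suppose that there is an arrow from a class $C$ to a class $D$. By Proposition \ref{prop sim}(2), every vertex of $C$ has a successor in $D$, and every vertex of $D$ has a predecessor in $C$. An arrow increases the time by $0$ or $1$, so
\begin{equation}\label{eq times}
t_-(D)-t_-(C)\in\{0,1\},\qquad t_+(D)-t_+(C)\in\{0,1\}.
\end{equation}

\emph{Every class has width at most $1$.} By \eqref{eq times}, the widths of adjacent classes differ by at most $1$. So if one class has width $s\ge3$, then all classes do. Consider the function that sends a vertex $p$ of a class $C$ to $t(p)-t_-(C)$. It takes exactly the values $0$ and $s$, and it changes by at most $1$ along an arrow. This is impossible, since $\Gamma$ is connected.

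Call a block \emph{split} if its classes have width $1$. For a split block $B$, let $C_B$ be its class with times $-1$ and $0$. By \eqref{eq times}, a class that receives an arrow from $C_B$ either consists of vertices of time $0$, or equals $C_{B'}$ or $C_{B'}^+$ for a split block $B'$. An arrow from $C_B$ to $C_{B'}^+$ corresponds to an arrow from $C_{B'}$ to $C_B$.

\emph{No arrow of $Q$ has both ends in split blocks.} Otherwise there is an arrow from some $C_B$ to some $C_{B'}$. Choose one with $r(C_B)$ minimal. By Lemma \ref{lem slope}, there is no arrow from any $C_{B''}$ to $C_B$, and hence none from $C_B$ to any $C_{B''}^+$. So all successors of vertices of $C_B$ have time at most $0$. It follows that $M_p(f)=1$ for the vertices $p\in C_B$ of time $0$, and then for all $p\in C_B$ by \eqref{eq sim}. By Theorem \ref{thm known}(1), all successors of vertices of $C_B$ have time exactly $0$. But $C_{B'}$ contains a vertex of time $-1$, which has a predecessor in $C_B$. This is a contradiction.

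Thus, for every split block $B$, all successors of vertices of $C_B$ have time $0$. This means that $j$ is a sink of $Q$ if $(j,0)\in C_B$, and that $i$ is a source of $Q$ if $(i,-1)\in C_B$. So split blocks are mixed. Conversely, a mixed block is split, because $f_j(1)=2$ for a sink $j$ and $f_i(1)\ge3$ for a source $i$. This proves (B4). It also shows that $A\times\{0\}$ is a class for every pure block $A$.

The number of arrows from $(i,t)$ to $B\times\ZZ$ is $\#(B\to i)+\#(i\to B)$, and the number of arrows from $(i,0)$ to $B\times\{0\}$ is $\#(B\to i)$. So (B1) and (B2) follow from Proposition \ref{prop sim}(2).

For (B3), let $i$ run through a pure block. The number $f_i(1)-1=\prod_{i\to k}f_k(1)$ is independent of $i$. By (B1) and (B2), so is the part of this product that comes from pure blocks. The remaining part is $2^{N(i)}$, where $N(i)$ is the number of arrows from $i$ to mixed blocks, because these arrows end at sinks. Hence $N(i)$ is independent of $i$. Together with (B1) and (B2), this gives (B3).
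\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $X_0$ and $X_1$ be the closures in $\CC^n$ of the points $P_t$ with $t\ge0$ even and odd, respectively. The birational map $F$ is a local isomorphism at positive points, and it sends the first set of points onto the second. So $\dim X_0=\dim X_1=\dim X(Q)$, and this number is at least $|\cP|$ by \eqref{eq lower}. By Propositions \ref{prop balanced} and \ref{prop upper}, $X_0$ and $X_1$ are contained in the irreducible varieties $V_2(\cP)$ and $V_{1/2}(\cP)$ of dimension $|\cP|$. Hence
\[X_0=V_2(\cP),\qquad X_1=V_{1/2}(\cP).\]
If there is no mixed block, both are the linear subspace \eqref{eq lin}. If there is one, they are distinct, since $P_0\notin V_{1/2}(\cP)$. This proves (a), (b) and (c).

Let $\cP'$ be any balanced partition. By Proposition \ref{prop upper}(2), the equations of $V_2(\cP')$ hold on $X_0=V_2(\cP)$. Suppose that $i$ and $j$ share a block of $\cP'$ but not of $\cP$. Then one of these equations is $x_i=x_j$ or, after possibly exchanging $i$ and $j$, it is $2x_ix_j=1+\prod_{k\to j}x_k$ with $i$ a source. In the second case, $i$ and the vertices $k$ lie outside the $\cP$-block of $j$, and none of them is a sink. In both cases we obtain a nontrivial relation among coordinates chosen one from each block of $\cP$. This contradicts Proposition \ref{prop upper}(1). So $\cP'$ refines $\cP$.
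\end{proof}

\subsection{Smoothness}
We regard the monomials $m_B$ of Section \ref{sect upper} as monomials in one variable for each pure block of $\cP$.

\begin{corollary}\label{cor smooth}
The variety $X(Q)$ is singular if and only if there is a nonempty set $\cB$ of mixed blocks of $\cP$ with the following two properties.
\begin{itemize}
\item[{\rm (1)}] The equations $m_B=-1$, for $B\in\cB$, have a common complex solution.
\item[{\rm (2)}] Either $\cB$ contains every mixed block, or the exponent vectors of the monomials $m_B$, for $B\in\cB$, are linearly dependent.
\end{itemize}
\end{corollary}

\begin{proof}
If there is no mixed block, then $X(Q)$ is linear. Otherwise its two components meet exactly where $a_Bb_B=0$ and $m_B=-1$ for all mixed blocks $B$, in the notation of the proof of Proposition \ref{prop upper}. That proof shows that the equations $\omega a_Bb_B=1+m_B$ generate a prime ideal. Their Jacobian drops rank exactly where the differentials $dm_B$, for the blocks with $a_B=b_B=0$, are linearly dependent. For these blocks $m_B=-1$, so the differentials are dependent if and only if the exponent vectors are.
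\end{proof}

\begin{remark}
The initial values $f_i(0)=1$ are used in Lemma \ref{lem h}, where they force the $v$-component to be nonzero, and in the combinatorics of mixed blocks. We make no claim about the varieties with arbitrary initial values that are studied in \cite{IS,Liu}.
\end{remark}

\section{Examples}\label{sect ex}

\subsection{A dense orbit}
Suppose that any two vertices of the wild quiver $Q$ are joined by an arrow. No block of a balanced partition contains both ends of an arrow, so $X(Q)=\CC^n$. This applies to the wild example
\[\xymatrix{&2\ar[ld]\\1&&3\ar@<2pt>[ll]\ar@<-2pt>[ll]\ar[lu]}\]
of \cite{LLMSS}, whose frieze variety is therefore $\CC^3$.

\subsection{A plane without symmetry}
Let $Q$ have sinks $1,2,3$ and sources $4,5,6$. Let the number of arrows from $3+i$ to $j$ be the $(i,j)$ entry of
\[\begin{bmatrix}2&7&6\\9&5&1\\4&3&8\end{bmatrix}.\]
The entries are distinct, so $\Aut(Q)$ is trivial and has six orbits. All row and column sums are $15$, so $\cP=\{\{1,2,3\},\{4,5,6\}\}$. Hence $X(Q)$ is the plane $x_1=x_2=x_3$, $x_4=x_5=x_6$.

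\subsection{Two components that meet}
For the quiver
\[\xymatrix{1&2\ar@<2pt>[l]\ar@<-2pt>[l]&3\ar@<2pt>[l]\ar@<-2pt>[l]}\]
the first points are $(1,1,1)$, $(2,5,26)$ and $(13,22849,20079877)$. Here $\cP=\{\{1,3\},\{2\}\}$, and the block $\{1,3\}$ is mixed. So $X(Q)$ is the union of the quadrics
\[2x_1x_3=1+x_2^2\qquad\text{and}\qquad x_1x_3=2(1+x_2^2).\]
It is singular along the four lines given by $x_1x_3=0$ and $x_2^2=-1$.

\subsection{Two disjoint components}
For the quiver
\[\xymatrix@R=10pt{1&&4\ar[ld]\\&3\ar[lu]\ar@<2pt>[ld]\ar@<-2pt>[ld]\\2&&5\ar@<2pt>[lu]\ar@<-2pt>[lu]}\]
we have $P_1=(2,2,9,10,82)$ and $\cP=\{\{1,4\},\{2,5\},\{3\}\}$. The components of $X(Q)$ are the threefolds
\[\omega\,x_1x_4=1+x_3,\qquad\omega\,x_2x_5=1+x_3^2,\]
with $\omega=2$ and $\omega=1/2$. The equations $x_3=-1$ and $x_3^2=-1$ have no common solution. So the components are disjoint, and $X(Q)$ is smooth by Corollary \ref{cor smooth}.

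\end{document}
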